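# Approximating Repetition-Free Longest Common Subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common subsequence of two strings is *repetition-free* if it contains no symbol twice. Finding a longest one is a standard way to compare genomes with duplicated genes. The problem has been known to be APX-hard since its introduction by Adi et al., and it has remained open whether it admits a constant-factor approximation. We prove that it does not, unless P = NP.

We also determine its approximability in quasi-polynomial time, up to constant factors, for two natural parameters. In terms of the input length $n$, the best ratio is $\Theta(\log n/\log\log n)$, unless NP has subexponential-time algorithms. If every symbol occurs at most $b$ times in one of the two strings, then some ratio $\Omega(\log b)$ is NP-hard, and we achieve ratio $O(\log b)$ in time $n^{O(\log\log n)}$. In polynomial time we achieve ratio $O(\log^{\varepsilon}n\cdot\log b)$ for every fixed $\varepsilon>0$.

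## 1 Introduction

Computing a longest common subsequence is one of the basic ways to measure the similarity of two strings, and dynamic programming solves the problem in quadratic time. When the strings are gene orders, a symbol stands for a gene family and may occur many times. Sankoff's exemplar model [18] keeps only one representative of each family for the comparison. This model led Adi et al. [1] to the following notion.

**Definition 1.1 (Repetition-Free Common Subsequence).** A *repetition-free common subsequence* of strings $X$ and $Y$ is a subsequence of both in which every symbol occurs at most once.

The problem RFLCS asks for a longest such subsequence. We write $n=|X|+|Y|$. We write $\mathrm{occ}$ for the smallest number $b$ such that every symbol occurs at most $b$ times in at least one of the two strings.

Adi et al. proved that RFLCS is APX-hard and gave $\mathrm{occ}$-approximation algorithms. Mincu and Popa [15] obtained ratio $O(\sqrt n)$. Better ratios in terms of $n$ follow from algorithms for Submodular Orienteering (see Section 2.3). These give $O(\log n/\log\log n)$ in quasi-polynomial time [6] and, by a recent preprint [20], $O(\log n)$ in polynomial time. To our knowledge, APX-hardness has remained the only inapproximability result for RFLCS. In particular, it was open whether a constant ratio is possible.

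We answer this question negatively: it is NP-hard to approximate RFLCS within any constant factor (see Section 3.2). The same reduction shows that some ratio $\Omega(\log\mathrm{occ})$ is NP-hard. It also rules out ratio $o(\log n/\log\log n)$ in quasi-polynomial time unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, which matches the upper bound above.

We complement this with an $O(\log\mathrm{occ})$-approximation that runs in time $n^{O(\log\log n)}$, so the lower bound in terms of $\mathrm{occ}$ is tight for quasi-polynomial time as well (see Section 4.2). In polynomial time, the algorithm achieves ratio $O(\log^{\varepsilon}n\cdot\log\mathrm{occ})$. This improves on both $\mathrm{occ}$ and $\log n$ whenever $\log^{2\varepsilon}n\le\mathrm{occ}\le2^{\log^{1-2\varepsilon}n}$. All our reductions and algorithms are deterministic.

To prove the lower bounds, we pass through colored posets, where the task is to find a chain with many colors. We compose a gap version of 3-SAT with itself along a tree of depth $H$, a scheme due to Halperin and Krauthgamer [11] for Group Steiner Tree. Their analysis, and its sharpening by Grandoni et al. [10], starts from Label Cover with small soundness error. We start from a constant gap and give every tree node its own hash function. The number of ways in which a solution collects a random color then behaves like a critical branching process, which survives $H$ generations with probability $O(1/H)$.

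A second difficulty is specific to strings. Every occurrence of a symbol in $X$ can be matched to every occurrence in $Y$, which creates matches that the poset does not have. We make them negligible by using permutations with short pairwise common subsequences. Families of such permutations were studied by Beame et al. [3].

Our algorithm rounds a linear program on a recursion tree, in the manner of Garg et al. [9]. Rohwedder and Zenklusen [17] give a related LP-based method for Submodular Orienteering. The full recursion tree has size $n^{\Theta(\log n)}$, and we prune it with the shifting technique [13]. We cover an optimal solution by windows separated by gaps, using a nested version of the templates of Mertzios et al. [14], and give up the elements in the gaps. A gap leaves many possible places to cut the instance, so a short list of cut points suffices.

It is worth pointing out the recent work of Zhao and Xiao [19] on orienteering with time windows, which is close to ours in method. They obtain a tight ratio of $\Theta(\sqrt{\log n/\log\log n})$ for that problem. Their lower bound also accumulates a constant gap over the levels of a tree, and their algorithm uses a shifted grid to describe cuts cheaply.

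RFLCS has further been studied with respect to parameterized complexity [4], exact exponential-time algorithms [2], and random inputs [8]. Bonizzoni et al. [5] consider related exemplar problems in which some symbols are mandatory.

## 2 Preliminaries

This section fixes our notation and restates RFLCS as a problem on posets.

### 2.1 Notation and Terminology

We write $[k]=\{1,\dots,k\}$. The symbol $\log$ denotes the binary logarithm.

**Approximation and complexity.** A $\rho$-approximation returns a solution of value at least $1/\rho$ times the optimum. Quasi-polynomial time means time $2^{(\log n)^{O(1)}}$, and QP is the corresponding deterministic class. We let $\mathrm{SUBEXP}=\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$. The only deep result that our proofs use is the PCP theorem, in the following form.

**Theorem 2.1 (see Håstad [12]).** *There is a constant $\delta\in(0,1)$ for which the following problem, Gap-3SAT, is NP-hard. Given a CNF formula with three distinct variables in each clause, decide whether it is satisfiable (a yes-instance) or every assignment falsifies at least a $\delta$ fraction of its clauses (a no-instance).*

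**Strings.** We study the following problem, whose optimum value we denote by $\mathrm{OPT}(X,Y)$.

> **Repetition-Free Longest Common Subsequence (RFLCS)**
> **Input:** Two strings $X$ and $Y$.
> **Output:** A repetition-free common subsequence of $X$ and $Y$ of maximum length.

The case $\mathrm{occ}\le 1$ is the ordinary longest common subsequence problem, so we assume $\mathrm{occ}\ge2$.

**Colored posets.** A *colored poset* $P=(V,\prec,\chi)$ is a nonempty finite partial order together with a color $\chi(v)$ for each $v\in V$. A *chain* is a set of pairwise comparable elements. It is *rainbow* if its elements have distinct colors. We denote by $\mathrm{val}(P)$ the maximum number of colors on a chain, which equals the maximum size of a rainbow chain. We denote by $\mathrm{mon}(P)$ the maximum size of a chain whose elements all have the same color. The poset is *two-dimensional* if it is given as the intersection of two linear orders.

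> **Rainbow Chain**
> **Input:** A colored poset $P$.
> **Output:** A rainbow chain of maximum size.

We add an uncolored least element $\bot$ and an uncolored greatest element $\top$, and put $N=|V|+2$. For $u\preceq v$, the *interval* $[u,v]$ consists of all $w\in V\cup\{\bot,\top\}$ with $u\preceq w\preceq v$. We also write $(u,v]=\{w\in V: u\prec w\preceq v\}$.

### 2.2 Preliminary observations

The *match poset* of $X$ and $Y$ has an element $(i,j)$ of color $X_i$ whenever $X_i=Y_j$. We put $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. Its chains spell exactly the common subsequences, which gives the following.

**Observation 2.2.** *The match poset $P$ has at most $n^2$ elements and satisfies $\mathrm{val}(P)=\mathrm{OPT}(X,Y)$ and $\mathrm{mon}(P)=\mathrm{occ}$.*

Our algorithms assemble chains from pieces, using the next fact.

**Observation 2.3.** *Let $w_0\preceq\dots\preceq w_r$, and let $C_i\subseteq(w_{i-1},w_i]$ be a chain for each $i\in[r]$. Then the $C_i$ are disjoint, and their union is a chain in $(w_0,w_r]$.*

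### 2.3 Relation to Submodular Orienteering

Submodular Orienteering asks for a walk of bounded length in a digraph that maximizes a monotone submodular function of the visited vertices. Rainbow Chain is the special case in which the arcs are the relations of the poset, all lengths are zero, and the function counts colors. Hence the algorithms of [6, 16, 17, 20] apply to RFLCS.

Lower bounds do not transfer in this direction. Chekuri et al. [7, Theorem 28] rule out ratio $o(\log n/\log\log n)$ for Submodular Orienteering, assuming the Projection Games Conjecture and that NP has no zero-error randomized subexponential-time algorithms. Our bound holds for a much more restricted problem and does not need that conjecture. Tight bounds for Steiner problems are also the subject of the recent preprint [21], and we claim no priority for consequences of our reduction outside RFLCS and Rainbow Chain.

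## 3 Hardness Results

We first construct hard two-dimensional posets (Section 3.1) and then turn them into strings (Section 3.2). Throughout, $\gamma=\delta/6$, where $\delta$ is the constant of Theorem 2.1.

### 3.1 Hardness of Rainbow Chain on two-dimensional posets

The goal of this subsection is the following reduction.

**Theorem 3.1.** *Let $\Phi$ be an instance of Gap-3SAT with $m$ clauses, and let $H\ge2$ be an integer. For some prime $q\ge13$ with $q=O(m+H^2)$, one can compute in time $q^{O(H)}$ a two-dimensional colored poset $P$ with the following properties.*

1. *It has exactly $q^{3H}$ colors, and each color is used at most $5^H$ times.*
2. *If $\Phi$ is a yes-instance, then $\mathrm{val}(P)=q^{3H}$.*
3. *If $\Phi$ is a no-instance, then $\mathrm{val}(P)\le 20\,q^{3H}/(\gamma H)$.*

The idea is to encode $\Phi$ as a covering problem in which every solution covers each point once on average. A satisfying assignment covers every point exactly once. In a no-instance, a constant fraction of the points is covered either twice or not at all. We iterate this problem along a tree, and hashing prevents the errors at different tree nodes from canceling.

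**Construction 1.** We may assume that every variable occurs in a clause. Let $q$ be the smallest prime with $q\ge13m$ and $q\ge2H^2/\gamma$.

*Letters.* The variables and clauses of $\Phi$ are called *players*. The *labels* of a variable are $0$ and $1$. The labels of a clause are the seven assignments to its variables that satisfy it. A *letter* is a pair $(w,a)$ of a player and one of its labels. There are at most $13m$ letters, and we identify them with distinct elements of $\mathbb F_q$.

*Sets.* A *test* is a triple $(C,x,\beta)$, where $C$ is a clause, $x$ is a variable of $C$, and $\beta\in\{0,1\}$. The letter $(x,a)$ *covers* all tests $(C,x,a)$. The letter $(C,a)$ covers the three tests $(C,x,1-a(x))$.

Assign $\lfloor q/(6m)\rfloor$ elements of $\mathbb F_q$ to each of the $6m$ tests, using no element twice, and call the remaining elements *spare*. For a letter $\lambda$, let $S_\lambda\subseteq\mathbb F_q$ consist of the elements assigned to tests covered by $\lambda$. Fix one variable $x_0$, and add all spare elements to $S_{(x_0,0)}$ and to $S_{(x_0,1)}$.

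*Hash functions.* Let $\Omega=\mathbb F_q^3$. For a word $\nu=\lambda_1\dots\lambda_i$ of letters with $0\le i<H$, define
$$f_\nu(z)=\sum_{j=1}^{i}\lambda_jz^{j-1},\qquad h_\nu(z,\alpha,\beta)=\alpha f_\nu(z)+\beta .$$

*Elements.* The colors are the tuples $c=(\omega_1,\dots,\omega_H)\in\Omega^H$. A word $\lambda_1\dots\lambda_i$ with $i\le H$ is *alive* for $c$ if
$$h_{\lambda_1\dots\lambda_{j-1}}(\omega_j)\in S_{\lambda_j}\qquad\text{for all }j\in[i].$$
The poset has an element $(\nu,c)$ of color $c$ for every word $\nu$ of length $H$ that is alive for $c$.

*Orders.* Fix an order of the players, an order of the labels of each player, and an order of the colors. Let $<_1$ order the letters by player and then by label. Let $<_2$ order them by player and then by label in reverse. For $r\in\{1,2\}$, the $r$-th linear order of $P$ compares elements lexicographically by their words with respect to $<_r$, and breaks ties by color. ◁

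A *labeling* $\sigma$ chooses one label for each player. For $u\in\mathbb F_q$, let
$$\xi_\sigma(u)=\big|\{w: u\in S_{(w,\sigma(w))}\}\big|-1 .$$
We begin with the properties of the sets $S_\lambda$.

**Lemma 3.2.** *Every element of $\mathbb F_q$ lies in at least one and at most five sets $S_\lambda$. Moreover, the following hold for a uniformly random $u\in\mathbb F_q$.*

1. *For every labeling $\sigma$, we have $\xi_\sigma(u)\in\{-1,0,1\}$ and $\mathbb E\,\xi_\sigma(u)=0$.*
2. *If $\Phi$ is a yes-instance, then $\xi_\sigma\equiv0$ for some $\sigma$.*
3. *If $\Phi$ is a no-instance, then $\mathbb E\,\xi_\sigma(u)^2\ge\gamma$ for every $\sigma$.*

*Proof.* The test $(C,x,\beta)$ is covered by $(x,\beta)$ and by at most four letters of $C$. A spare element lies in two sets. This proves the first claim.

Fix $\sigma$. On spare elements, $\xi_\sigma$ vanishes. Consider a clause $C$ and a variable $x$ of $C$. If $\sigma(C)$ gives $x$ the value $\sigma(x)$, then the chosen letters cover each of the tests $(C,x,0)$ and $(C,x,1)$ once. Otherwise they cover one of these tests twice and the other not at all. This proves (1), and a satisfying assignment gives (2).

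In a no-instance, the labels of the variables falsify at least $\delta m$ clauses, and each such clause disagrees with one of its variables. Thus at least a $\delta/3$ fraction of the $3m$ pairs $(C,x)$ disagree. Fewer than $6m\le q/2$ elements are spare, so (3) follows. ∎

Next we describe the chains of $P$. A *strategy* assigns a labeling $\sigma_\nu$ to every word $\nu$ of length less than $H$. A word *follows* the strategy if $a=\sigma_\nu(w)$ for each of its prefixes of the form $\nu(w,a)$.

Given a strategy and a color $c$, let $A_i$ be the set of words of length $i$ that follow the strategy and are alive for $c$. Put $Z_i=|A_i|$. We choose $c$ uniformly at random. Note that $A_i$ depends only on $\omega_1,\dots,\omega_i$ and that $Z_0=1$. Counting the extensions of each word in $A_i$ gives
$$Z_{i+1}=Z_i+\sum_{\nu\in A_i}\xi_{\sigma_\nu}\big(h_\nu(\omega_{i+1})\big).\tag{1}$$

**Lemma 3.3.** *We have $\mathrm{val}(P)=q^{3H}\cdot\max\Pr[Z_H>0]$, where the maximum ranges over all strategies.*

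*Proof.* Elements with the same word are comparable. Elements with different words are comparable if and only if, at the first position where the words differ, the two letters belong to different players. Hence the elements whose words follow a given strategy form a chain. This chain contains color $c$ if and only if $Z_H>0$.

Conversely, consider any chain. For every word $\nu$ and player $w$, there is at most one label $a$ such that $\nu(w,a)$ is a prefix of a word in the chain. Setting $\sigma_\nu(w)=a$, and choosing the remaining labels arbitrarily, gives a strategy that all words of the chain follow. ∎

We now show that, in a no-instance, each step of the process has variance proportional to its current size.

**Lemma 3.4.** *Let $\Phi$ be a no-instance. Fix a strategy and $0\le i<H$, condition on $\omega_1,\dots,\omega_i$, and let $r=Z_i$. Then $0\le Z_{i+1}\le2r$ and $\mathbb E Z_{i+1}=r$. If $r\le H$, then also $\operatorname{Var}Z_{i+1}\ge\gamma r/2$.*

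*Proof.* Write $\omega_{i+1}=(z,\alpha,\beta)$. Each value $h_\nu(\omega_{i+1})$ is uniform in $\mathbb F_q$. By Lemma 3.2, each of the $r$ summands in (1) lies in $[-1,1]$, has mean zero, and has second moment at least $\gamma$. This gives the first two claims.

Let $\nu\ne\nu'$ be words in $A_i$. They have the same length, so $f_\nu-f_{\nu'}$ is a nonzero polynomial of degree less than $H$. Thus $f_\nu(z)=f_{\nu'}(z)$ with probability at most $H/q$. For every other value of $z$, the two hash values are independent and uniform over the choice of $\alpha$ and $\beta$. Hence the product of the two summands has expectation at least $-H/q$. For $r\le H$ we obtain
$$\operatorname{Var}Z_{i+1}\ge\gamma r-r^2H/q\ge\gamma r-rH^2/q\ge\gamma r/2.\qquad∎$$

The next lemma is a version of Kolmogorov's survival estimate for critical branching processes. It needs only the moment bounds just proved.

**Lemma 3.5.** *If $\Phi$ is a no-instance, then $\Pr[Z_H>0]\le20/(\gamma H)$ for every strategy.*

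*Proof.* Let $\eta=\gamma/10$. For $a\ge1$ and $y\ge0$, let $\psi_a(y)=\min\{1,\,2y/(y+a)\}$. We claim that
$$\mathbb E\big[\psi_a(Z_{i+1})\mid\omega_1,\dots,\omega_i\big]\le\psi_{a+\eta}(Z_i)\qquad\text{whenever }a\ge 1\text{ and }a+\eta\le H.\tag{2}$$

Let $r=Z_i$. If $r\ge a+\eta$, then the right-hand side is $1$ and there is nothing to prove. Otherwise $r\le H$ and $r\le2a$, and the right-hand side is $2r/(r+a+\eta)$. We use the identity
$$\frac y{y+a}=\frac r{r+a}+\frac{a(y-r)}{(r+a)^2}-\frac{a(y-r)^2}{(r+a)^2(y+a)}$$
with $y=Z_{i+1}$. Here $y+a\le2r+a\le5a$. Taking conditional expectations and applying Lemma 3.4 gives
$$\mathbb E\,\frac{Z_{i+1}}{Z_{i+1}+a}\le\frac r{r+a}-\frac{\eta r}{(r+a)^2}\le\frac r{r+a+\eta},$$
which proves (2).

Since $1+H\eta\le H$, we may apply (2) for $a=1,\,1+\eta,\dots,1+(H-1)\eta$. The function $\psi_1$ equals $1$ on positive integers and $0$ at zero. Therefore
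$$\Pr[Z_H>0]=\mathbb E\,\psi_1(Z_H)\le\psi_{1+H\eta}(1)\le\frac2{H\eta}=\frac{20}{\gamma H}.\qquad∎$$

*Proof of Theorem 3.1.* Bertrand's postulate gives $q=O(m+H^2)$. The poset can be built by enumerating at most $q^{4H}$ pairs of a word and a color.

By Lemma 3.2, every word of length less than $H$ that is alive for $c$ has between one and five alive one-letter extensions. So every color is used between $1$ and $5^H$ times.

For a yes-instance, use the labeling from Lemma 3.2(2) at every word. Then (1) gives $Z_H=1$ for all colors, and Lemma 3.3 yields property (2). Property (3) follows from Lemmas 3.3 and 3.5. ∎

### 3.2 Inapproximability of RFLCS

We now prove our main result.

**Theorem 3.6.** *There is a constant $\kappa>0$ such that the following hold.*

1. *For every fixed integer $H\ge2$, it is NP-hard to approximate RFLCS within $\kappa H$, even if each symbol occurs at most $5^H$ times in each string. In particular, RFLCS has no polynomial-time constant-factor approximation unless $\mathrm P=\mathrm{NP}$, and some ratio $\Omega(\log\mathrm{occ})$ is NP-hard.*
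2. *For every fixed $0<\varepsilon<1$, RFLCS has no quasi-polynomial-time $O(\log^{1-\varepsilon}n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{QP}$.*
3. *RFLCS has no quasi-polynomial-time $o(\log n/\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.*

A natural attempt is to list the colors of a two-dimensional poset in its two linear orders. This fails because an element can then be matched to a different element of the same color. We therefore replace every element by a long block of symbols. Blocks of the same color contain the same symbols, in very different orders.

**Construction 2.** Let $P$ be a two-dimensional colored poset with elements $1,\dots,M$. Choose a prime $p$ with $4M\le p\le8M$. The symbols are the triples $(c,x,y)$, where $c$ is a color and $x,y\in\{0,\dots,p-1\}$.

The block $T_i$ of element $i$ lists the $p^2$ symbols $(\chi(i),x,y)$ in nondecreasing order of
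$$\mathrm{key}_i(x,y)=(ix+y)\bmod p,$$
with ties broken by $x$. The string $X$ concatenates the blocks in the first linear order of $P$, and $Y$ concatenates them in the second. ◁

**Lemma 3.7.** *The strings of Construction 2 satisfy*
$$\mathrm{val}(P)\,p^2\le\mathrm{OPT}(X,Y)<(\mathrm{val}(P)+1)\,p^2 .$$

*Proof.* The blocks of a rainbow chain appear in the same order in both strings and share no symbol. This gives the lower bound.

For the upper bound, first let $i\ne j$ and consider a common subsequence of $T_i$ and $T_j$. Along it, neither $\mathrm{key}_i$ nor $\mathrm{key}_j$ decreases. Since $i\not\equiv j\pmod p$, the two keys together determine $(x,y)$. Hence their sum strictly increases, and the subsequence has length at most $2p-1$.

Now fix a repetition-free common subsequence of $X$ and $Y$, together with its positions in both strings. Each of its symbols is matched between a block of $X$ and a block of $Y$. Both block positions are nondecreasing along the subsequence, so at most $2M-1$ pairs of blocks occur. The pairs $(T_i,T_j)$ with $i\ne j$ therefore contribute fewer than $4Mp\le p^2$ symbols.

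The elements $i$ for which the pair $(T_i,T_i)$ occurs appear in the same order in $X$ and $Y$, so they form a chain. Their blocks contain at most $\mathrm{val}(P)\,p^2$ distinct symbols. ∎

*Proof of Theorem 3.6.* Apply Construction 2 to the poset of Theorem 3.1. Each symbol occurs at most $5^H$ times in each string. We have $q^{3H}\le M\le q^{4H}$ and $n=2Mp^2\le128M^3$, so
$$2^H\le n\le q^{13H},\qquad\text{and hence}\qquad H\le\log n=O\big(H\log(m+H)\big).\tag{3}$$

By Lemma 3.7, a yes-instance gives $\mathrm{OPT}(X,Y)\ge q^{3H}p^2$. A no-instance gives
$$\mathrm{OPT}(X,Y)<\Big(\frac{20\,q^{3H}}{\gamma H}+1\Big)p^2\le\frac{21}{\gamma H}\,q^{3H}p^2 .$$
With $\kappa=\gamma/21$, any $\kappa H$-approximation therefore decides Gap-3SAT. The reduction takes time $q^{O(H)}$.

For fixed $H$ this time is polynomial, which proves (1).

For (2), let $H=\lceil(\log m)^{2/\varepsilon}\rceil$. By (3), $\log n=O(H^{1+\varepsilon/2})$, so $\log^{1-\varepsilon}n=o(H)$. The assumed algorithm thus decides Gap-3SAT for all large $m$. Since $\log n$ is polylogarithmic in $m$, the total running time is quasi-polynomial in $m$.

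For (3), suppose that an algorithm achieves ratio $o(\log n/\log\log n)$ in time $2^{O(\log^dn)}$, where $d\ge1$. Fix any $\varepsilon\in(0,1)$ and let $H=\lceil m^\varepsilon\rceil$. By (3), $\log n=O(H\log m)$ and $\log\log n\ge\varepsilon\log m$. Thus $\log n/\log\log n=O(H/\varepsilon)$, and the ratio is below $\kappa H$ for all large $m$. We decide Gap-3SAT in time $2^{O((m^\varepsilon\log m)^d)}$. As $\varepsilon$ is arbitrary and $d$ is fixed, $\mathrm{NP}\subseteq\mathrm{SUBEXP}$. ∎

## 4 Algorithms

We give two algorithms for Rainbow Chain. Both apply to RFLCS by Observation 2.2. Section 4.1 recalls the known algorithm that matches Theorem 3.6(3). Section 4.2 presents our algorithm that matches Theorem 3.6(1).

### 4.1 Approximation in terms of the input length

The following is the recursive greedy algorithm of Chekuri and Pál [6], specialized to posets. We include its short proof to keep the tight bound self-contained.

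**Theorem 4.1 ([6]).** *Let $a\ge2$ and $d\ge1$ be integers with $a^d\ge N$. Then Rainbow Chain has a $(d+1)$-approximation running in time $N^{O(ad)}$.*

*Proof.* We define a procedure $G(u,v,F,j)$ for $u\preceq v$ and a set $F$ of colors. It returns a chain $C\subseteq(u,v]$ such that
$$|\chi(C)\setminus F|\ge|\chi(O)\setminus F|/(j+1)$$
for every chain $O\subseteq(u,v]$ with $|O|\le a^j$.

For $j=0$, it returns an element of $(u,v]$ with color outside $F$, if there is one, and the empty chain otherwise. For $j\ge1$, it tries all sequences $u=w_0\preceq\dots\preceq w_a=v$. For each sequence, it computes in turn
$$C_i=G\big(w_{i-1},w_i,F\cup\chi(C_1\cup\dots\cup C_{i-1}),j-1\big),\qquad i\in[a].$$
It returns the union $C_1\cup\dots\cup C_a$ that has the most colors outside $F$.

One of the sequences splits $O$ into parts of size at most $a^{j-1}$. Let $C$ be the union computed for it, and let $g=|\chi(C)\setminus F|$. Summing the inductive guarantee over the parts gives
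$$g\ge\frac{|\chi(O)\setminus(F\cup\chi(C))|}{j}\ge\frac{|\chi(O)\setminus F|-g}{j},$$
as required. The call $G(\bot,\top,\emptyset,d)$ takes time $N^{O(ad)}$, and we keep one element of each color from its result. ∎

Taking $a=\lceil\log N\rceil$ and $d=\lceil\log N/\log a\rceil$, and using Theorem 3.6(3), we obtain the following.

**Corollary 4.2.** *Unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, the best ratio achievable for RFLCS in quasi-polynomial time is $\Theta(\log n/\log\log n)$.*

Taking $a=\lceil N^{1/d}\rceil$ for a large constant $d$ gives a constant ratio in time $2^{N^{1/d+o(1)}}$. Thus no ratio that tends to infinity with $n$ can be NP-hard under polynomial-time gap reductions, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$. This explains the stronger assumptions in parts (2) and (3) of Theorem 3.6.

### 4.2 Approximation in terms of the number of occurrences

In this subsection we prove the following trade-off between ratio and running time.

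**Theorem 4.3.** *For every integer $B$ with $2\le B\le N$, Rainbow Chain has a deterministic $11\,(1+B\ln\mathrm{mon}(P))$-approximation running in time $N^{O(1+\log\log N/\log B)}$.*

The choices $B=2$ and $B\approx\log^\varepsilon n$ give the results announced in the introduction.

**Corollary 4.4.** *RFLCS has an $O(\log\mathrm{occ})$-approximation running in time $n^{O(\log\log n)}$. For every fixed $\varepsilon>0$, it has a polynomial-time $O(\log^\varepsilon n\cdot\log\mathrm{occ})$-approximation.*

By Theorem 3.6(1), the first ratio is optimal up to a constant factor unless $\mathrm{NP}\subseteq\mathrm{QP}$.

The algorithm has three steps. It weights the elements of each interval according to how useful they are as cut points. It then builds a recursion tree that omits all branches of small weight. Finally, it solves and rounds a linear program on this tree. Throughout, we use the parameters
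$$\ell=\lceil\log N\rceil,\qquad R=12\ell^2,\qquad K=2\ell,$$
and we let $t$ be the least integer with $B^{t-1}\ge3K$.

**Cut points.** We choose the weights so that every large subinterval contains a heavy element.

**Lemma 4.5.** *For every interval $I$, one can compute in polynomial time nonnegative weights $\pi_I(w)$, $w\in I$, of total at most $1$, such that every interval $J\subseteq I$ contains an element $w$ with $\pi_I(w)\ge|J|/(R|I|)$.*

*Proof.* For each $r\in\{0,\dots,\lfloor\log|I|\rfloor\}$, consider the intervals $J\subseteq I$ with $|J|\ge2^r$. There are fewer than $N^2$ of them. In any subfamily, some element lies in at least a $2^r/|I|$ fraction of the members. The greedy algorithm therefore finds a set $U_r\subseteq I$ meeting all of them with
$$|U_r|\le\lceil2\ell|I|/2^r\rceil\le3\ell|I|/2^r .$$

For each $r$, add $1/(2\ell|U_r|)$ to the weight of every element of $U_r$. There are at most $2\ell$ values of $r$, so the total weight is at most $1$. Given $J$, take $r=\lfloor\log|J|\rfloor$. Any element of $J\cap U_r$ has weight at least $2^r/(6\ell^2|I|)\ge|J|/(R|I|)$. ∎

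**The recursion tree.** The tree depends on a depth $D$ with $1\le D\le\lceil\log_BN\rceil$. In particular, $D\le\ell$.

**Construction 3.** Let
$$\theta=(BR^2)^{-D}N^{-2}\,2^{-16t\ell}.$$
Each *interval node* has a level, a pair $u\preceq v$, and a weight. The root has level $D$, pair $(\bot,\top)$, and weight $1$. An interval node is *active* if its weight is at least $\theta$. Inactive nodes have no children. An active node $z$ with pair $(u,v)$ and $I=[u,v]$ has the following children.

- If $z$ has level $j\ge1$, then it has a child $z(i,w,w')$ for every $i\in[B]$ and all $w\preceq w'$ in $I$. This child has level $j-1$ and pair $(w,w')$. Its weight is the weight of $z$ times $\pi_I(w)\pi_I(w')/B$.
- If $z$ has level $0$, then it has one child, called an *element node*, for each element of $(u,v]$. ◁

The total weight on each level is at most $1$. Hence each level has at most $1/\theta$ active nodes, and each of them has at most $BN^2$ children. We have $B^D\le N^2$ and $D\le1+\log N/\log B$, and $t=O(1+\log\ell/\log B)$. It follows that the tree has size
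$$N^{O(1+\log\log N/\log B)}.\tag{4}$$

A *selection* is a set of nodes obtained as follows. The root is selected. At each selected active node $z$ of positive level, choose a *route* $w_0\preceq\dots\preceq w_B$ in its interval and select the children $z(i,w_{i-1},w_i)$ for $i\in[B]$. At each selected active node of level $0$, select at most one child. By Observation 2.3, the selected element nodes represent distinct elements, and these form a chain.

The central lemma says that pruning costs only a constant factor.

**Lemma 4.6.** *For some $D$, there is a selection whose chain is rainbow and has at least $\mathrm{val}(P)/11$ elements.*

*Proof.* Let $o_1\prec\dots\prec o_k$ be a maximum rainbow chain. Put $o_i=\bot$ for $i\le0$ and $o_i=\top$ for $i>k$.

For an integer interval $A=[a,a']$, whose *length* is $a'-a$, define $\langle A\rangle=[o_a,o_{a'}]$ and $s(A)=\log|\langle A\rangle|$. Then $0\le s(A)\le\ell$, and $s$ is monotone under inclusion. For an integer $h\ge0$, let
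$$S(h)=\sum_{a\in\mathbb Z}s([a,a+h]).$$
The function $S$ is nondecreasing. Only the terms with $1-h\le a\le k$ can be nonzero, so $S(h)\le(k+h)\ell$.

*Templates.* Define $L_0=1$ and, for $j\ge1$,
$$g_j=\lfloor L_{j-1}/K\rfloor,\qquad L_j=BL_{j-1}+(B+1)g_j .$$
Let $D\ge1$ be minimal with $L_D\ge k$. Since $L_j\ge B^j$, we have $D\le\lceil\log_BN\rceil$. Since $L_j\le BL_{j-1}(1+1/\ell)$ and $D\le\ell$, we also have $L_D\le eB^D$.

A *window* of level $j$ is an integer interval of length $L_j$. For $j\ge1$, we split it into $B+1$ *gaps* of length $g_j$ that alternate with $B$ windows of level $j-1$. Consecutive pieces share an endpoint. A window $[a,a+1]$ of level $0$ is a *slot*, and its *index* is $a+1$. The *template with shift $\tau\in\mathbb Z$* is obtained by splitting $[\tau,\tau+L_D]$ recursively. It has $B^D$ slots with distinct indices.

For a window $W$ of level $j$, let $W^*$ be $W$ extended by $L_j$ on both sides. Consider a slot, and let $W_0\subseteq\dots\subseteq W_D$ be the windows above it in the template, starting with the slot itself. Let $G_j^-$ and $G_j^+$ be the two gaps of $W_j$ adjacent to $W_{j-1}$. The *cost* of the slot is
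$$\sum_{j=1}^{D-1}\big(2s(W_j^*)-s(G_j^-)-s(G_j^+)\big).$$
Every summand is nonnegative. Call the slot *good* if its index lies in $[k]$ and its cost is at most $16t\ell$.

*Choosing a shift.* Fix one of the $B^D$ slot positions and sum its cost over all shifts $\tau\in\mathbb Z$. The result is
$$2\sum_{j=1}^{D-1}\big(S(3L_j)-S(g_j)\big).$$
By the choice of $t$, we have $g_{j+t}\ge\lfloor B^{t-1}L_j/K\rfloor\ge3L_j$. Hence all but at most $t$ of the terms $S(3L_j)$ are canceled by terms $S(g_{j+t})$. Since $L_j<k$ for $1\le j<D$, each remaining term is at most $4k\ell$. The total is therefore at most $8tk\ell$.

Consequently, the slot has cost above $16t\ell$ for at most $k/2$ shifts. Its index lies in $[k]$ for exactly $k$ shifts. So it is good for at least $k/2$ shifts.

Only the shifts with $1-L_D\le\tau\le k-1$ can have a good slot, and there are fewer than $2L_D$ of these. Thus some shift has at least
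$$\frac{kB^D/2}{2L_D}\ge\frac k{4e}\ge\frac k{11}$$
good slots. Fix such a shift.

*Embedding the template.* We assign a pair $(u,v)$ with $\langle W\rangle\subseteq[u,v]$ to every window $W$, from the top down. The top window receives $(\bot,\top)$.

Suppose that a window of level $j\ge1$ has received $(u,v)$. Let $I=[u,v]$, and let $G_0,\dots,G_B$ be the gaps of the window from left to right. By Lemma 4.5, we can choose $w_i\in\langle G_i\rangle$ with
$$\pi_I(w_i)\ge|\langle G_i\rangle|/(R|I|).$$
Then $w_0\preceq\dots\preceq w_B$ is a route. The $i$-th subwindow $W'$ receives the pair $(w_{i-1},w_i)$. Since $g_j\le L_{j-1}$, we have
$$\langle W'\rangle\subseteq[w_{i-1},w_i]\subseteq\langle W'^*\rangle.\tag{5}$$

Use these routes in the selection for as long as the nodes are active. Consider a good slot. The step out of level $D$ multiplies the weight by at least $(BR^2)^{-1}N^{-2}$. By (5), the step out of level $j<D$ multiplies it by at least
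$$(BR^2)^{-1}\,2^{\,s(G_j^-)+s(G_j^+)-2s(W_j^*)}.$$
The product of these $D$ factors is at least $\theta$. Weights never increase down the tree, so the node of the slot and all its ancestors are active.

If the good slot has index $i$ and pair $(u,v)$, then $u\preceq o_{i-1}\prec o_i\preceq v$. We may therefore select the element node of $o_i$. We do this for all good slots and select no other element node. The resulting chain is a subset of the rainbow chain $o_1,\dots,o_k$ and has at least $k/11$ elements. ∎

**The linear program.** Introduce a variable $x_z\ge0$ for every node $z$. For a color $c$, let $\mu_c(z)$ be the sum of $x_y$ over the element nodes $y$ of color $c$ in the subtree of $z$. We maximize $\sum_c\mu_c(\mathrm{root})$ subject to $x_{\mathrm{root}}=1$ and the following constraints.

1. For every active node $z$ of positive level with interval $I$,
$$\sum_{w\preceq w'}x_{z(1,w,w')}=x_z,\qquad \sum_{w'\preceq w}x_{z(i,w',w)}=\sum_{w'\succeq w}x_{z(i+1,w,w')}\quad(1\le i<B,\ w\in I),$$
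where all sums range over elements of $I$.
2. For every active node $z$ of level $0$, the variables of its children sum to at most $x_z$.
3. For every node $z$ and color $c$, we have $\mu_c(z)\le x_z$.

The indicator vector of a selection with a rainbow chain is feasible. By Lemma 4.6, the optimum is at least $\mathrm{val}(P)/11$ for some $D$.

We round a feasible solution from the top down. At a selected active node $z$ of positive level, constraint (1) describes a flow of value $x_z$, and we sample a route by following this flow. That is, we choose a child $z(1,w,w')$ with probability proportional to its variable. After a child $z(i,\cdot,w)$ with $i<B$, we choose among the children $z(i+1,w,\cdot)$ in the same way. We then continue independently in the $B$ selected children. At a selected active node $z$ of level $0$, we select child $y$ with probability $x_y/x_z$, and no child with the remaining probability.

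In both cases, given that $z$ is selected, each child $y$ is selected with probability $x_y/x_z$.

Fix a color $c$. For a node $z$ with $x_z>0$, let $Q_z$ be the number of element nodes of color $c$ that are selected when the rounding is started at $z$. By constraint (3),
$$\mathbb EQ_z=\mu_c(z)/x_z\le1.$$
Let $b_z$ be the largest value that $Q_z$ takes with positive probability. The next lemma bounds the second moment in terms of $b_z$, with no dependence on the depth of the tree.

**Lemma 4.7.** *If $b_z\ge1$, then $\mathbb EQ_z^2\le(1+B\ln b_z)\,\mathbb EQ_z$.*

*Proof.* We use induction on the level. At level $0$ we have $Q_z\in\{0,1\}$, and the claim holds.

At a positive level, condition on a route of positive probability. Then $Q_z$ is the sum of independent variables $Q_{z_i}$, one for each selected child $z_i$. Discard the children with $\mathbb EQ_{z_i}=0$. If none remains, then $Q_z=0$ on this route. Otherwise put
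$$m_i=\mathbb EQ_{z_i}\le1,\qquad\bar m=\sum_im_i\le B,\qquad p_i=m_i/\bar m .$$
Independence gives $\sum_ib_{z_i}\le b_z$. Using the induction hypothesis, the inequality $1-p\le\ln(1/p)$, and the concavity of the logarithm, we obtain
$$\begin{aligned}
\mathbb E[Q_z^2\mid\text{route}]
&\le\sum_im_i(1+B\ln b_{z_i})+\bar m^2\sum_ip_i(1-p_i)\\
&\le\bar m+B\bar m\sum_ip_i\ln\frac{b_{z_i}}{p_i}\\
&\le\bar m+B\bar m\ln\sum_ib_{z_i}\\
&\le(1+B\ln b_z)\,\bar m .
\end{aligned}$$
Since $\bar m=\mathbb E[Q_z\mid\text{route}]$, averaging over the routes completes the proof. ∎

The complete procedure is as follows.

> **Algorithm 1** (Theorem 4.3).
> 1. Compute the weights of Lemma 4.5 for all intervals.
> 2. For each $D=1,\dots,\lceil\log_BN\rceil$, build the tree of Construction 3, solve the linear program, and round its solution to a chain.
> 3. Take the chain with the most colors and return one element of each color.

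*Proof of Theorem 4.3.* Consider the depth $D$ given by Lemma 4.6. Every outcome of the rounding is a chain, so $b_{\mathrm{root}}\le\mathrm{mon}(P)$ for every color. Let $c$ be a color with $\mu_c(\mathrm{root})>0$. By the Cauchy–Schwarz inequality and Lemma 4.7,
$$\Pr[Q_{\mathrm{root}}>0]\ge\frac{(\mathbb EQ_{\mathrm{root}})^2}{\mathbb EQ_{\mathrm{root}}^2}\ge\frac{\mu_c(\mathrm{root})}{1+B\ln\mathrm{mon}(P)} .$$
Summing over the colors shows that the expected number of colors on the chain is at least
$$\frac{\mathrm{val}(P)}{11\,(1+B\ln\mathrm{mon}(P))}.$$

It remains to remove the randomness. The rounding is a function of independent choices. There is one choice for each active node of level $0$. For each active node of positive level, there is one choice for the first child of the route and one for the child following each pair $(i,w)$.

For any product distribution on these choices, the probability of missing a given color can be computed from the bottom up. At a node of positive level, it is a sum over routes of products of transition probabilities and the miss probabilities of the children. Dynamic programming over the pairs $(i,w)$ evaluates this sum. We can thus fix the choices one at a time without decreasing the expected number of colors.

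All steps take time polynomial in $N$ and the size of the tree. The running time now follows from (4). ∎

## 5 Conclusion

We have shown that RFLCS has no constant-factor approximation unless P = NP. For quasi-polynomial time, we have determined the best ratio in terms of both $n$ and $\mathrm{occ}$, up to constant factors.

Two gaps remain for polynomial time. In terms of $n$, our lower bound and the upper bound from [20] differ by a factor $\log\log n$. In terms of $\mathrm{occ}$, we do not know whether ratio $O(\log\mathrm{occ})$ is achievable in polynomial time. Our algorithm needs time $n^{O(\log\log n)}$ for this ratio because its gaps must be short enough for the losses on all levels together to stay constant. It would also be interesting to determine the best ratio for small values of $\mathrm{occ}$, starting with $\mathrm{occ}=2$.
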